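\documentclass[a4paper,12pt]{amsart}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{question}{Question}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\undZ}{\underline{\mathbb{Z}}}
\newcommand{\calF}{\mathcal{F}}
\DeclareMathOperator{\cd}{cd}
\DeclareMathOperator{\gd}{gd}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\spn}{span}
\DeclareMathOperator{\Ext}{Ext}

\begin{document}

\title[Classifying spaces via rational flags]{Classifying spaces for families of subgroups of virtually abelian groups via rational flags}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be a virtually $\Z^n$ group, let $0\le k<n$, and let $\calF_k$ be the family of subgroups of $G$ of rank at most $k$. We give a short proof of the theorem of León Álvarez that the geometric dimension and the Bredon cohomological dimension of $G$ for this family both equal $n+k$. The upper and the lower bound are read off from one explicit $G$-space, obtained by placing quotients of $\R^n$ over a complex of flags of rational subspaces. The tools are cellular approximation, excision and the Künneth formula.
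\end{abstract}
\maketitle

\section{Introduction}

\noindent Let $G$ be a discrete group. A \emph{family} is a non-empty set $\calF$ of subgroups of $G$ that contains all subgroups and all conjugates of its members. A \emph{model for the classifying space} $E_\calF G$ is a $G$-CW-complex whose $H$-fixed set is contractible for $H\in\calF$ and empty for $H\notin\calF$. Equivalently, it is a terminal object in the homotopy category of $G$-CW-complexes with isotropy in $\calF$; see \cite[Section 1]{Lu05}. The least dimension of a model is the \emph{$\calF$-geometric dimension} $\gd_\calF(G)$. Bredon cohomology provides a second invariant, the \emph{$\calF$-cohomological dimension} $\cd_\calF(G)$, which is recalled in Section~\ref{sec:prelim}.

A group is \emph{virtually $\Z^r$} if $\Z^r$ embeds in it with finite index. For $k\ge0$ put
\[
\calF_k=\{H\le G \mid H \text{ is virtually } \Z^r \text{ with } 0\le r\le k\}.
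\]
Corob Cook, Moreno, Nucinkis and Pasini \cite{CMNP} showed that $\gd_{\calF_k}(\Z^n)\le n+k$, and Prytuła \cite[Proposition 1.3]{Pr} extended this bound to virtually $\Z^n$ groups. The first of these papers raised the following problem.

\begin{question}[{\cite[Question 2.7]{CMNP}}]
Does $\gd_{\calF_k}(\Z^n)$ equal $n+k$ whenever $0\le k<n$?
\end{question}

The case $k=1$ is due to Lück and Weiermann \cite[Theorem 5.13]{LW}, and the case $k=2$ to Onorio (see \cite[Section 1]{LA}). León Álvarez \cite{LA} gave a positive answer in general. The purpose of this article is to give a simpler proof of that result.

\subsection*{The $\calF_k$-dimension of virtually abelian groups}

\begin{theorem}[{\cite[Theorem 1.1]{LA}}]\label{thm:main}
If $G$ is virtually $\Z^n$ and $0\le k<n$, then
\[
\gd_{\calF_k}(G)=\cd_{\calF_k}(G)=n+k.
\]
\end{theorem}

Since $\cd_{\calF_k}$ does not increase on passing to subgroups, there is an immediate consequence.

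\begin{corollary}[{\cite[Corollary 1.2]{LA}}]\label{cor:sub}
If a group $G$ contains a virtually $\Z^n$ subgroup and $0\le k<n$, then $\gd_{\calF_k}(G)\ge\cd_{\calF_k}(G)\ge n+k$.
\end{corollary}

These two statements supply the lower bounds in the calculations of \cite[Section 4]{LA} for braid groups, right-angled Artin groups and graphs of groups.

The existing proof of Theorem~\ref{thm:main} passes from $\calF_{k-1}$ to $\calF_k$ twice. For the upper bound, \cite{Pr} combines the Lück--Weiermann push-out with estimates for unions of families and for nested families. For the lower bound, \cite{LA} introduces auxiliary families, constructs compatible models for them, and carries a non-zero class through two Mayer--Vietoris sequences at each step.

Here we write down the classifying space directly, and prove both bounds without using either result. Let $K$ be the $k$-dimensional complex of flags of rational subspaces of $\R^n$ of dimension at most $k$. Over the interior of the simplex $V_0\subset\dots\subset V_j$ we place the affine space $\R^n/V_0$. This gives a classifying space of dimension $n+k$. For $G=\Z^n$ the fibres of the orbit space are tori, and they have full dimension except over the subcomplex $L$ of flags with $V_0\ne0$. It follows that
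\[
H^{n+k}_{\calF_k}(\Z^n;\undZ)\cong H^k(K,L;\Z),
\]
and an alternating sum of coordinate flags shows that this group is non-zero.

The ingredients have earlier sources. The individual spaces $\R^n/V$ are building blocks in \cite{LW,CMNP,Pr,LA}, and for $k=1$ and $G=\Z^n$ our space is essentially the push-out of \cite{LW}. The choice of constant coefficients follows \cite{LA}. Our space is the homotopy colimit of the diagram $V\mapsto\R^n/V$, and its orbit space imitates the descriptions of toric spaces by Davis and Januszkiewicz \cite{DJ} and by Welker, Ziegler and Živaljević \cite{WZZ}. Cohomology relative to a singular set is a known way to detect Bredon dimension; see Degrijse and Martínez-Pérez \cite{DMP}. The alternating sum is the cone on an apartment class, familiar from the Solomon--Tits theorem, although that theorem is not needed.

\subsection*{Outline of the paper}
Section~\ref{sec:prelim} collects standard facts on Bredon cohomology, $G$-CW-complexes and affine actions. Section~\ref{sec:main} constructs the classifying space and proves Theorem~\ref{thm:main}.

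\section{Preliminaries}\label{sec:prelim}

\subsection*{Bredon cohomology}
A \emph{Bredon module} is a contravariant functor to abelian groups from the category of $G$-sets $G/H$, $H\in\calF$, and $G$-maps. Let $\undZ$ be the constant functor with value $\Z$. One sets $H^*_\calF(G;M)=\Ext^*(\undZ,M)$, and $\cd_\calF(G)$ is the supremum of the degrees in which this is non-zero for some $M$. It is also the projective dimension of $\undZ$. See \cite{Lu89,MV} for details.

The cellular chains of the fixed sets of a model for $E_\calF G$ form a free resolution of $\undZ$. The maps from this resolution to $\undZ$ are the cellular cochains of the orbit space. Thus
\begin{equation}\label{eq:bredon}
\cd_\calF(G)\le\gd_\calF(G)\qquad\text{and}\qquad H^*_\calF(G;\undZ)\cong H^*(E_\calF G/G;\Z).
\end{equation}
Restriction to a subgroup $H\le G$ is exact and preserves projectives. So, writing $\calF\cap H$ for the members of $\calF$ that lie in $H$, we have
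\begin{equation}\label{eq:mono}
\cd_{\calF\cap H}(H)\le\cd_\calF(G).
\end{equation}
From now on, cohomology of spaces is singular cohomology with integer coefficients.

\subsection*{Attaching $G$-CW-pairs}
Write $\operatorname{hdim}_G X\le d$ if the $G$-space $X$ is $G$-homotopy equivalent to a $G$-CW-complex of dimension at most $d$.

\begin{lemma}\label{lem:glue}
Suppose that $\operatorname{hdim}_G X\le d$. If $(Z,Z')$ is a $G$-CW-pair with $\dim Z\le d$ and $f\colon Z'\to X$ is a $G$-map, then $\operatorname{hdim}_G(X\cup_f Z)\le d$.
\end{lemma}

\begin{proof}
The inclusion $Z'\subseteq Z$ is a $G$-cofibration. Hence the $G$-homotopy type of $X\cup_fZ$ does not change if we compose $f$ with a $G$-homotopy equivalence or deform it by a $G$-homotopy. By equivariant cellular approximation we may therefore assume that $X$ is a $G$-CW-complex of dimension at most $d$ and that $f$ is cellular. Then $X\cup_fZ$ is such a complex as well. For these standard facts see \cite[Sections 1 and 2]{Lu89}.
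\end{proof}

\subsection*{Affine actions}
Let $G$ be virtually $\Z^n$. Choose a normal subgroup $A\cong\Z^n$ of finite index and put $E=A\otimes\R$. Conjugation defines a linear action of the finite group $G/A$ on $E$, and we let $G$ act on linear subspaces of $E$ through it. A subspace is \emph{rational} if it is spanned by elements of $A$.

\begin{lemma}\label{lem:affine}
The group $G$ acts affinely on $E$, with linear part given by conjugation, so that each $a\in A$ acts as $x\mapsto x+a$. If $V$ is a rational subspace with stabilizer $G_V$, then $E/V$ admits the structure of a $G_V$-CW-complex of dimension $n-\dim V$.
\end{lemma}

\begin{proof}
Push the extension $1\to A\to G\to G/A\to1$ forward along $A\subset E$. The new extension splits because $H^2(G/A;E)=0$. This gives a homomorphism $G\to E\rtimes G/A$, and hence the action.

Choose a $G/A$-invariant inner product on $E$. Then $G_V$ acts on $E/V$ by isometries, and its finite index subgroup $A$ acts through a lattice of translations, as $V$ is rational. So every orbit is discrete and cocompact. The barycentric subdivision of the Voronoi tessellation of one orbit is the required structure.
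\end{proof}

\section{The $\calF_k$-dimension of a virtually $\Z^n$ group}\label{sec:main}

Let $G$, $A$ and $E$ be as above, and let $0\le k<n$. By \eqref{eq:bredon} and \eqref{eq:mono},
\begin{equation}\label{eq:chain}
\cd_{\calF_k\cap A}(A)\le\cd_{\calF_k}(G)\le\gd_{\calF_k}(G).
\end{equation}
We show that the last term is at most $n+k$ (Lemmas~\ref{lem:fixed} and~\ref{lem:dim}) and that the first is at least $n+k$ (Theorem~\ref{thm:lower}).

Let $K$ be the simplicial complex, with the weak topology, whose vertices are the rational subspaces of $E$ of dimension at most $k$, including $0$, and whose $j$-simplices are the flags $V_0\subsetneq\dots\subsetneq V_j$. Let $L\subset K$ be the subcomplex spanned by the non-zero subspaces. Then $\dim K=k$ and $\dim L=k-1$, with $L$ empty if $k=0$. The group $G$ acts on $K$ and preserves $L$. Since it preserves dimensions of subspaces, an element that stabilizes a simplex fixes all of its vertices.

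For a simplex $\sigma$ let $V_\sigma$ be its smallest vertex, and put $V_t=V_\sigma$ for $t$ in the interior of $\sigma$. Define
\[
X=(K\times E)/\!\sim,\qquad\text{where } (t,x)\sim(t,y) \text{ if } x-y\in V_t,
\]
with the quotient topology. The diagonal action of $G$ descends to $X$. The projection $q\colon X\to K$ is equivariant, and its fibre over $t$ is $E/V_t$. For a subcomplex $M\subseteq K$ we write $X_M=q^{-1}(M)$. For example, if $k=1$ then $X$ consists of $E$ and one mapping cylinder of $E\to E/V$ for each rational line $V$.

\begin{lemma}\label{lem:fixed}
The fixed set $X^H$ is contractible if $H\in\calF_k$, and empty for every other subgroup $H\le G$.
\end{lemma}

\begin{proof}
Let $U$ be the span of $H\cap A$. It is rational and $H$-invariant, and $H\in\calF_k$ if and only if $\dim U\le k$. Let $K_H\subseteq K$ be the subcomplex spanned by the $H$-invariant vertices that contain $U$. If $H$ fixes $[t,x]$, then it fixes the vertices of the open simplex containing $t$, and $H\cap A\subseteq V_t$ because $H\cap A$ acts by translations. Thus $q(X^H)\subseteq K_H$. If $\dim U>k$, then $K_H$ is empty, and so is $X^H$.

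Suppose that $\dim U\le k$. Then $K_H$ is a cone with apex $U$. The group $H$ acts affinely on $E/U$ through the finite group $H/(H\cap A)$, so it fixes a point $p+U$, for instance the barycentre of an orbit. Hence $[t,p]\in X^H$ for all $t\in K_H$. The homotopy
\[
X\times[0,1]\to X,\qquad ([t,x],s)\mapsto[t,(1-s)x+sp]
\]
preserves $X^H$, because $H$ acts affinely on each fibre over $K_H$. It deforms the identity of $X^H$ to the map $[t,x]\mapsto[t,p]$, which factors through the contractible space $K_H$.
\end{proof}

\begin{lemma}\label{lem:dim}
We have $\operatorname{hdim}_G X\le n+k$ and $\operatorname{hdim}_G X_L\le n+k-2$.
\end{lemma}

\begin{proof}
Let $M$ be $K$ or $L$, and let $X_j$ be the part of $X$ over the $j$-skeleton of $M$, so that $X_{-1}=\emptyset$. Put $Y_j=\bigsqcup_\sigma E/V_\sigma$, where $\sigma$ runs over the $j$-simplices of $M$. The stabilizer of $\sigma$ lies in $G_{V_\sigma}$. Applying Lemma~\ref{lem:affine} to one simplex in each orbit makes $Y_j$ a $G$-CW-complex.

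We have $V_\sigma\subseteq V_t$ for all $t\in\sigma$, with equality in the interior. So the maps $\sigma\times E/V_\sigma\to X$ given by $(t,x+V_\sigma)\mapsto[t,x]$ are well defined, and they exhibit $X_j$ as
\[
X_j=X_{j-1}\cup_{\partial\Delta^j\times Y_j}(\Delta^j\times Y_j),
\]
where $G$ acts trivially on $\Delta^j$. The topologies agree because $E$ is locally compact, so that $K\times E$ has the weak topology with respect to the sets $\sigma\times E$.

For $M=K$ we have $j\le k$ and $\dim Y_j\le n$. For $M=L$ we have $j\le k-1$ and $\dim Y_j\le n-1$. Now apply Lemma~\ref{lem:glue} to each of these finitely many attachments.
\end{proof}

A $G$-homotopy equivalence induces homotopy equivalences on fixed sets and on orbit spaces. By the two lemmas, $X$ is therefore $G$-homotopy equivalent to a model for $E_{\calF_k}G$ of dimension at most $n+k$.

\begin{theorem}[The lower bound]\label{thm:lower}
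For $0\le k<n$ we have
\[
H^{n+k}_{\calF_k}(\Z^n;\undZ)\cong H^k(K,L)\neq0.
\]
\end{theorem}

\begin{proof}
Take $G=A=\Z^n$, which acts trivially on $K$, and let $T=E/A$ be the $n$-torus. Since $V_t=0$ for $t\notin L$, the quotient map $K\times T\to X/A$ makes no identifications outside $L\times T$. In other words, $X/A$ is obtained from $X_L/A$ by attaching $K\times T$ along the subcomplex $L\times T$. Therefore
\begin{align*}
H^{n+k}_{\calF_k}(\Z^n;\undZ)
&\cong H^{n+k}(X/A) &&\text{by \eqref{eq:bredon}}\\
&\cong H^{n+k}(X/A,\,X_L/A) &&\text{by Lemma~\ref{lem:dim}}\\
&\cong H^{n+k}(K\times T,\,L\times T) &&\text{by excision}\\
&\cong H^k(K,L) &&\text{by the Künneth formula.}
\end{align*}
The second line uses that $X_L/A$ has no cohomology in degrees $n+k-1$ and $n+k$. The last uses $\dim K=k$, $\dim T=n$ and $H^n(T)\cong\Z$.

As $k<n$, we can choose linearly independent elements $e_1,\dots,e_{k+1}\in A$. For a permutation $w\in S_{k+1}$ let $\sigma_w$ be the $k$-simplex with ordered vertices
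\[
W_i=\spn(e_{w(1)},\dots,e_{w(i)}),\qquad 0\le i\le k.
\]
These simplices are pairwise distinct. Put
\[
z=\sum_{w\in S_{k+1}}\sgn(w)\,\sigma_w .
\]
The face of $\sigma_w$ that omits $W_0=0$ lies in $L$. For $1\le i\le k$, the face that omits $W_i$ is the same for $w$ and for $w\circ(i\ \ i+1)$, so these faces cancel in pairs in $\partial z$. Thus $z$ is a cycle of $(K,L)$. The cochain that is $1$ on $\sigma_{\mathrm{id}}$ and $0$ on all other simplices is a cocycle of $(K,L)$, because $\dim K=k$ and $\sigma_{\mathrm{id}}$ is not in $L$. It takes the value $1$ on $z$, so its class in $H^k(K,L)$ is non-zero.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Lemmas~\ref{lem:fixed} and~\ref{lem:dim} give $\gd_{\calF_k}(G)\le n+k$, and Theorem~\ref{thm:lower} gives $\cd_{\calF_k\cap A}(A)\ge n+k$. Hence all three terms of \eqref{eq:chain} equal $n+k$.
\end{proof}

\begin{remark}
Let $B$ be a direct summand of $\Z^n$ of rank greater than $k$. Keep only the vertices of $K$ that lie in the span of $B$, and choose the $e_i$ in $B$. Then $K_H$ is non-empty exactly when $H\in\calF_k\cap B$, and the rest of the argument is unchanged. This gives $H^{n+k}_{\calF_k\cap B}(\Z^n;\undZ)\ne0$ and $\gd_{\calF_k\cap B}(\Z^n)=\cd_{\calF_k\cap B}(\Z^n)=n+k$, which are the relative statements of \cite[Theorem 3.6 and Proposition 3.7]{LA}.
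\end{remark}

\end{document}
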